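\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\subsetsim}{\mathrel{\substack{\textstyle\subset\\[-0.2ex]\textstyle\sim}}}

\begin{document}
\title{\bf The Product Structure of Plane Graphs\\ with Given Degree and Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$(p,q)$-graph} is a plane graph with girth at least $q$ whose inner vertices have degree at least $p$. We prove that if $\frac1p+\frac1q\leq\frac12$, then every $(p,q)$-graph is contained in the strong product of an outerplanar graph and a path. This extends a theorem of Hickingbotham, Jungeblut, Merker and Wood on squaregraphs. For every other pair $(p,q)$, the outerplanar graph cannot even be replaced by a graph of treewidth $4$. Indeed, we construct bipartite planar graphs with arbitrarily large girth and row treewidth at least $5$. The previous lower bound for planar graphs was $3$, and the upper bound is $6$. For \textsc{bfs}-layerings, we show that $6$ is optimal.
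\end{abstract}

\section{Introduction}

For integers $p\geq2$ and $q\geq3$, a \emph{$(p,q)$-graph} is a plane graph with girth at least $q$ in which every inner vertex\footnote{A vertex of a plane graph is \emph{outer} if it lies on the outer-face, and \emph{inner} otherwise.} has degree at least $p$. The inequality $\frac1p+\frac1q\leq\frac12$ expresses non-positive curvature; it holds for the regular tilings of the Euclidean and hyperbolic planes. The \emph{squaregraphs} are the $(4,4)$-graphs in which all inner faces are $4$-cycles. They are bipartite.

Write $G\subsetsim G'$ if $G'$ has a subgraph isomorphic to $G$. Hickingbotham, Jungeblut, Merker and Wood~\cite{HJMW} proved that every squaregraph $G$ satisfies $G\subsetsim H\bowtie P$ for some outerplanar graph $H$ and path $P$.\footnote{The \emph{strong product} $H\boxtimes P$ has vertex-set $V(H)\times V(P)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. Deleting the edges whose ends have the same second coordinate gives the \emph{semi-strong product} $H\bowtie P$.} Our first contribution extends their theorem to the whole range of non-positive curvature.

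\begin{thm}\label{upper}
Let $G$ be a $(p,q)$-graph with $\frac1p+\frac1q\leq\frac12$. Then $G\subsetsim H\boxtimes P$ for some outerplanar graph $H$ and path $P$. Moreover, if $G$ is bipartite and $p\geq4$, then $G\subsetsim H\bowtie P$.
\end{thm}

The \emph{row treewidth} of $G$ is the least $k$ such that $G\subsetsim H\boxtimes P$ for some graph $H$ of treewidth $k$ and some path $P$~\cite{BDJMW}. The authors of \cite{HJMW} asked for the maximum row treewidth of bipartite planar graphs, and showed that it lies in $\{3,4,5,6\}$. Our second, and main, contribution rules out $3$ and $4$. It also determines the answer when the layering is required to be a \textsc{bfs}-layering. (See Section~\ref{prelim} for definitions.)

\begin{thm}\label{lower}
For every integer $g$ there is a connected bipartite planar graph $G$ with girth at least $g$ such that:
\begin{enumerate}
\item[(a)] for any graph $H$ and path $P$, if $G\subsetsim H\boxtimes P$ then $\tw(H)\geq5$;
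\item[(b)] if $\PP$ is a partition of $G$ that is thin with respect to a \textsc{bfs}-layering, then $\tw(G/\PP)\geq6$.
\end{enumerate}
\end{thm}

Together, the two theorems give a dichotomy.

\begin{cor}\label{dichotomy}
The maximum row treewidth of a $(p,q)$-graph is $2$ if $\frac1p+\frac1q\leq\frac12$, and is $5$ or $6$ otherwise.
\end{cor}

We now put Theorem~\ref{lower} in context. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that planar graphs have row treewidth at most $8$, and that some have row treewidth at least $3$. Ueckerdt, Wood and Yi improved the upper bound as follows, and asked for the true maximum.

\begin{thm}[\cite{UWY}]\label{six}
For every \textsc{bfs}-layering of a connected planar graph $G$, there is a thin partition $\PP$ with $\tw(G/\PP)\leq6$. In particular, planar graphs have row treewidth at most $6$.
\end{thm}

To our knowledge the lower bound of $3$ had not been improved, even without any condition on girth or parity. Theorem~\ref{lower}(a) raises it to $5$, and Theorem~\ref{lower}(b) shows that the first statement of Theorem~\ref{six} is best possible. We do not decide whether the maximum over arbitrary layerings is $5$ or $6$.

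The closest earlier result is due to Merker, Scherzer and Schneider~\cite{MSS}. They found a planar graph for which every partition into shortest paths has a quotient of treewidth at least $5$. This does not bound row treewidth, since the parts of a thin partition may be disconnected; indeed, they show that bounded row treewidth does not imply a bound on their parameter. They also observe that every graph has a subdivision with row treewidth $1$. So the girth condition in Theorem~\ref{lower} cannot be obtained simply by subdividing edges.

\subsection{Preliminaries}\label{prelim}

Graphs are finite and simple. We follow Diestel~\cite{Diestel} for standard terminology, including tree-decompositions and treewidth $\tw(G)$.

A \emph{layering} of $G$ is a function $f:V(G)\to\mathbb Z$ with $|f(x)-f(y)|\leq1$ for each edge $xy$. We call $f(x)$ the \emph{level} of $x$, and the sets $f^{-1}(i)$ the \emph{layers}. It is a \emph{\textsc{bfs}-layering} if $f(x)=\dist_G(\rho,x)$ for some \emph{root} $\rho\in V(G)$. A partition $\PP$ of $V(G)$ is \emph{thin} with respect to $f$ if each part has at most one vertex in each layer. The \emph{quotient} $G/\PP$ is obtained by identifying each part to a single vertex, and deleting loops and parallel edges. As observed in \cite{DJMMUW}, $G\subsetsim H\boxtimes P$ for some path $P$ if and only if $G$ has a layering and a thin partition $\PP$ with $G/\PP\subsetsim H$.

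A set $S\subseteq V(G)$ \emph{separates} two connected subgraphs if they lie in different components of $G-S$.

Let $(\beta_t:t\in V(T))$ be a tree-decomposition of $G/\PP$ with width at most $k$, so each bag is a set of at most $k+1$ parts. By contracting edges of $T$, we always assume that no bag contains a neighbouring bag. Then for each edge $e=st$ of $T$, the set $\beta_e:=\beta_s\cap\beta_t$ has at most $k$ parts. Let $S_t$ and $S_e$ be the unions of the parts in $\beta_t$ and $\beta_e$ respectively.

If $X$ is a connected subgraph of $G-S_e$, then all nodes $t$ for which $S_t$ meets $X$ lie in one component of $T-e$. We say that $X$ lies on this \emph{side} of $e$. Thus $S_e$ separates subgraphs that lie on different sides of $e$. If $X$ is disjoint from $S_t$, then exactly one edge $e$ incident to $t$ has $X$ and $t$ on different sides. We say that $e$ \emph{leads from $t$ to $X$}.

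\section{Sufficient Conditions}

This section proves Theorem~\ref{upper}, using the following criterion.

\begin{thm}[{\cite[Theorem~5]{HJMW}}]\label{criterion}
Let $G$ be a plane graph with a layering. Suppose that for each $i$, some matching between layers $i-1$ and $i$ covers all the inner vertices in layer $i-1$. Then $G\subsetsim H\boxtimes P$ for some outerplanar graph $H$ and path $P$. If every layer is an independent set, then $G\subsetsim H\bowtie P$.
\end{thm}

Given a layering $f$, a neighbour $y$ of a vertex $x$ is a \emph{parent}, \emph{sibling} or \emph{child} of $x$ according as $f(y)-f(x)$ is $-1$, $0$ or $1$. Statements like the next lemma are familiar in the study of non-positively curved plane graphs~\cite{BP,CDV}. We give a direct proof, which makes no assumption on the faces.

\begin{lem}\label{parents}
Let $G$ be a connected $(p,q)$-graph, where $(p,q)$ is $(4,4)$ or $(6,3)$. In a \textsc{bfs}-layering rooted at an outer vertex, every vertex has at most two parents, and every inner vertex has at least two children.
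\end{lem}

\begin{proof}
Call a vertex \emph{bad} if it has at least three parents, or at least $p-1$ parents and siblings in total. It suffices to show that no vertex is bad. Fix a \textsc{bfs}-tree $T$ for the layering.

Let $x$ be bad, and let $y_1,\dots,y_k$ be its parents and siblings, so $k\geq3$. Let $C(y_a,y_b)$ be the cycle formed by $xy_a$, $xy_b$ and the $y_ay_b$-path in $T$. The union of these cycles is $2$-connected. Number $y_1,\dots,y_k$ in order around $x$ so that $C(y_1,y_k)$ is the outer cycle of this union. Let $D(x)$ be the closed disc that it bounds. Vertices in the interior of $D(x)$ are inner vertices of $G$.

Let $z$ be the vertex of $C(y_1,y_k)$ closest to the root. For each vertex of $D(x)$ other than $z$, the edge of $T$ towards the root lies in $D(x)$. So the subgraph of $T$ in $D(x)$ is connected. Hence if $w$ is a bad vertex in the interior of $D(x)$, then $D(w)\subseteq D(x)$, and $D(w)$ has fewer interior vertices. Choose $x$ so that $D(x)$ has as few interior vertices as possible. Then no interior vertex is bad, so each has at least two children.

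Let $i$ be the level of $x$. The boundary of $D(x)$ has no vertex of level greater than $i$. So every interior vertex has level less than $i$, as otherwise an interior vertex of maximum level would have no child. Thus the vertices of $D(x)$ with level $i$ are among $x,y_1,y_k$. In particular, $y_2,\dots,y_{k-1}$ are parents of $x$.

Suppose that $y_a,y_b,y_c$ are parents of $x$ with $a<b<c$. Then $y_b$ lies strictly inside $C(y_a,y_c)$, so it has a child other than $x$. This child has level $i$, so it is not on $C(y_a,y_c)$. It is therefore in the interior of $D(x)$, which is a contradiction.

So $x$ has at most two parents, and $k\leq4$. Since $x$ is bad, $p=4$, and so $G$ is triangle-free. If $y_2$ is on $C(y_1,y_k)$, then it is a parent of $y_1$ or $y_k$. Otherwise $y_2$ has a child other than $x$, and this child is $y_1$ or $y_k$. In both cases $G$ contains a triangle, which is a contradiction.
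\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By treating components separately, we may assume that $G$ is connected. The hypothesis implies that $G$ is a $(4,4)$-graph, a $(6,3)$-graph or a $(3,6)$-graph.

In the first two cases, take a \textsc{bfs}-layering rooted at an outer vertex. By Lemma~\ref{parents}, any $m$ inner vertices in one layer have at least $m$ children in total. Hall's Theorem gives the matchings required by Theorem~\ref{criterion}. If $G$ is bipartite and $p\geq4$, then $G$ is a $(4,4)$-graph and the layers are independent sets, which gives the second assertion.

Now let $G$ be a $(3,6)$-graph. We claim that no face occurs twice around an inner vertex $x$. Otherwise, some closed curve through $x$, lying in one inner face apart from $x$, encloses a subgraph with $n\geq2$ vertices (including $x$) and $m$ edges. All its vertices other than $x$ are inner vertices of $G$, so $2m\geq3n-2$. But Euler's formula gives $2m\leq\max\{2n-2,3n-6\}$, a contradiction.

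In each inner face, add a new vertex adjacent to all the vertices of that face. The new vertices have degree at least $6$, and by the claim the degree of each inner vertex of $G$ doubles. So $G$ is a subgraph of a $(6,3)$-graph, and the result follows.
\end{proof}

\section{Tightness}

This section proves Theorem~\ref{lower}. The main ingredient is a long wall whose top and bottom are far apart within the wall, but close together in the whole graph. A set that cuts the wall must therefore leave level $0$ and return to it. It passes twice through the layers just above $0$, or twice through those just below $0$, and so it uses at least two parts. We close the wall into a ring, so that separating it takes two such cuts. We also attach three high-degree vertices whose parts occupy further places in the relevant bags.

\subsection{The construction}

We may assume that $g\geq3$ and that $g$ is odd. Draw the cartesian product of a $4g$-cycle and a path on $6g+1$ vertices as $6g+1$ nested cycles. Replace each edge not on the outermost cycle by a path with $g$ edges. Call the result a \emph{cell}. The outermost cycle is its \emph{boundary}, the other $6g$ subdivided cycles are its \emph{rings}, and the $4g$ subdivided paths are its \emph{spokes}. Each boundary vertex is an end of one spoke, and every spoke meets every ring. Let $\delta$ be the diameter of a cell, and define
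\[
c:=2\delta+5(g+1),\quad h:=9c,\quad r:=6(2h+1)+1,\quad R:=rg+c,\quad K:=6(2R+1).
\]
Let $N$ be sufficiently large in terms of $g$.

The \emph{frame} is the grid with $r$ rows and $N(K+1)^2$ columns, with each edge replaced by a path with $g$ edges. From now on, \emph{rows} and \emph{columns} are the subdivided paths. Columns are ordered from left to right, and are grouped into $N$ \emph{blocks} of $(K+1)^2$ consecutive columns. Each inner face of the frame is bounded by a $4g$-cycle. Filling each such face with a cell gives the \emph{wall} $W$. It is planar and bipartite, with girth at least $g$ and maximum degree at most $8$. For columns $a<a'$, let $W[a,a']$ be the union of the cells between $a$ and $a'$.

To \emph{link} two vertices means to join them by $K+1$ new internally disjoint paths, all of length $g$ or all of length $g+1$, with the parity chosen to keep the graph bipartite. No set of at most $K$ vertices separates two linked vertices. Let $J$ be obtained from $W$ by adding vertices $u,v,b,d_1,\dots,d_N$ and the following links:
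\begin{itemize}
\item $u$ is linked to the bottom end of every column;
\item $d_j$ is linked to $b$ and to the top end of every column in block $j$;
\item $v$ is linked to $u$, to $b$, and to every vertex of the first and last columns.
\end{itemize}
To see that $J$ is planar, draw $W$ on a sphere and place $v$ in its outer-face, linked to the first and last columns. One remaining region is bounded by $v$ and the bottom row, and we put $u$ there. Another is bounded by $v$ and the top row, and we put $b,d_1,\dots,d_N$ there. Moreover, $J$ is bipartite with girth at least $g$, and every vertex is within distance $R$ of $u$.

A \emph{crossing} is a sequence $(z_1,\dots,z_m)$ of $m\geq r$ distinct vertices of $W$ such that $z_1$ and $z_m$ are within distance $c$ of $u$ in $J$, and
\[
\dist_W(z_i,z_j)\leq|i-j|+c\qquad\text{for all }i,j.
\]
We use the following standard form of the Hex Lemma~\cite{Gale}. Suppose the boundary of a triangulated disc is divided at four vertices into left, top, right and bottom paths, and each vertex is coloured black or white. Then there is a white left--right path or a black bottom--top path.

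\begin{lem}\label{hex}
Let $S\subseteq V(J)$ and let $a<a'$ be columns. If $W[a,a']-S$ has no path from $a$ to $a'$, then $S$ contains a crossing that lies in $W[a,a']$.
\end{lem}

\begin{proof}
Take the portion of the frame from $a$ to $a'$. Triangulate it by adding, for each cell, a \emph{centre} adjacent to all the boundary vertices of that cell. Colour a frame vertex $x$ black if $S$ meets a spoke in $W[a,a']$ that ends at $x$. (This includes the case $x\in S$.) Colour a centre black if $S$ meets every ring of its cell. Colour all other vertices white.

A white path from $a$ to $a'$ would give a walk from $a$ to $a'$ in $W[a,a']-S$, by replacing each centre by a route along a spoke, a ring and another spoke. So there is a black path $Q$ from the bottom row to the top row.

Replace each frame vertex $x$ of $Q$ by a vertex of $S$ on a spoke in $W[a,a']$ ending at $x$. These representatives are distinct, and at most $4g$ of them lie in the interior of any one cell. For each centre on $Q$, the $6g$ rings of its cell therefore contain $2g$ vertices of $S$ that are not representatives. Replace the centre by these $2g$ vertices, in any order. We obtain a sequence $(z_1,\dots,z_m)$ of distinct vertices of $S$. Since $Q$ meets every row, $m\geq r$.

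Two boundary vertices of a cell are at distance at most $2g$. So the distance in $W$ between two frame vertices of $Q$ is at most the difference between the positions of their representatives. Every $z_i$ is within distance $\delta$ of a frame vertex of $Q$ whose representative has position in $[i-2g,i]$. Hence $\dist_W(z_i,z_j)\leq|i-j|+2g+2\delta\leq|i-j|+c$. Finally, $z_1$ and $z_m$ are each within distance $\delta+g$ of an end of a column, and every such end is joined to $u$ by a sequence of at most four links. So both are within distance $c$ of $u$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{core}
Let $f$ be a layering of $J$ with $f(u)=0$. Let $\PP$ be a thin partition of $J$ in which $\{u\}$ and $\{v\}$ are parts. Then $\tw(J/\PP)\geq5$. If $f(x)\geq0$ for all $x\in V(J)$, then $\tw(J/\PP)\geq6$.
\end{prop}

Fix such $f$ and $\PP$. Each part has at most $2R+1$ vertices, so a union of at most six parts has at most $K$ vertices. A crossing is \emph{high} if it has a vertex of level greater than $h$, and \emph{low} if it has a vertex of level less than $-h$.

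\begin{lem}\label{count}
Let $S$ be a union of at most six parts.
\begin{enumerate}
\item[(i)] Every crossing in $S$ is high or low, and meets at least two parts.
\item[(ii)] If two disjoint crossings in $S$ are both high or both low, then together they meet at least four parts.
\end{enumerate}
\end{lem}

\begin{proof}
At most $6(2h+1)<r$ vertices of $S$ have level in $[-h,h]$. So a crossing $(z_1,\dots,z_m)$ in $S$ is high or low. By symmetry, suppose it is high.

Let $j$ be the least index with $f(z_j)>h$. Let $i\leq j$ be least such that $z_i,\dots,z_{j-1}$ all have level in $[1,h]$. If $i>1$, then $f(z_{i-1})\leq0$, so $h+1\leq j-i+1+c$. If $i=1$, then $f(z_1)\leq c$, so $h+1-c\leq j-i+c$. In both cases $j-i\geq h-2c$. The same argument applies after the last vertex of level greater than $h$. So the crossing has at least $2h-4c=14c$ vertices with level in $[1,h]$.

A part has at most $h=9c$ such vertices. Both statements follow, since $14c>9c$ and $28c>27c$.
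\end{proof}

Let $B$ be the part containing $b$. Call a part \emph{special} if it is $\{u\}$, $\{v\}$ or $B$, or if it contains a vertex at distance at most $K+c$ in $W$ from $B\cap V(W)$. All other parts are \emph{ordinary}.

\begin{lem}\label{ring}
Let $S$ be a union of at most six parts, each of which is ordinary or is $\{u\}$ or $B$. Then every crossing in $S$ lies in the ordinary parts. Moreover, if $S$ separates a column $a$ from $v$, then $S$ contains a crossing on each side of $a$.
\end{lem}

\begin{proof}
A crossing in $S$ has at most $K$ vertices. If it meets $B$, then all its vertices are within distance $K+c$ of $B$ in $W$. They then all lie in special parts, and hence in $B$, contrary to Lemma~\ref{count}(i).

Now suppose that $S$ separates $a$ from $v$. Every vertex of the first and last columns is linked to $v$. So $J-S$ has no path from $a$ to either of these columns, and Lemma~\ref{hex} applies on each side of $a$.
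\end{proof}

Note that if a column is disjoint from $S$, then crossings in $S$ on opposite sides of it are disjoint.

\begin{proof}[Proof of Proposition~\ref{core}]
Suppose that $J/\PP$ has a tree-decomposition $(\beta_t:t\in V(T))$ of width at most $k$, where either $k=4$, or $k=5$ and $f\geq0$. In the second case there are no low crossings.

Since $W$ has maximum degree at most $8$, the number of vertices in special parts is bounded independently of $N$. As $N$ is large, there is a run of $4K+7$ consecutive blocks that is \emph{clean}, meaning that the portion of $W$ spanned by these blocks, and the corresponding vertices $d_j$, lie in ordinary parts. Call the blocks in positions $K+2$, $2K+4$ and $3K+6$ of this run \emph{chosen}.

\medskip\noindent\textbf{Claim.} \emph{For each chosen block there are a column $a$ in that block and an edge $e=tt'$ of $T$ such that:}
\begin{enumerate}
\item[(1)] \emph{$\{u\},B\in\beta_t$ and $B\notin\beta_{t'}$;}
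\item[(2)] \emph{$a$ is disjoint from $S_t$, and $e$ leads from $t$ to $a$;}
\item[(3)] \emph{$S_t$ contains a crossing on each side of $a$, each lying between $a$ and a column at most $K+1$ blocks away.}
\end{enumerate}

\noindent\emph{Proof of Claim.} Say the block is block $j$. Let $D$ be the part containing $d_j$, which is ordinary. Since $|D|\leq K$, the block has a set $Z$ of $K+1$ consecutive columns such that $D$ misses the portion of $W$ that they span.

Any two of $u,b,d_j$ are joined by $K+1$ internally disjoint paths. So no set $S_e$ separates them, and any two of $\{u\},B,D$ lie in a common bag. By the Helly property of subtrees, the nodes whose bags contain all three form a non-empty subtree $T'$.

Let $e$ be an edge of $T'$. Suppose that $S_e$ separates two columns of $Z$. By Lemma~\ref{hex}, $S_e$ contains a crossing between them. This crossing avoids $D$, and by Lemma~\ref{count}(i) it meets two ordinary parts. So $k=5$, and $\beta_e$ consists of $\{u\}$, $B$ and three ordinary parts. In particular $v\notin S_e$, so $S_e$ separates one of the two columns from $v$. By Lemma~\ref{ring}, the three ordinary parts contain two disjoint crossings. Both are high, contrary to Lemma~\ref{count}(ii).

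Hence all the columns of $Z$ that are disjoint from $S_e$ lie on the same side of $e$. There is at least one such column, since $|Z|>K$. Orient $e$ towards that side. Having oriented all edges of $T'$, let $t$ be a sink of $T'$. Let $a\in Z$ be disjoint from $S_t$, and let $e=tt'$ lead from $t$ to $a$. Since $t$ is a sink, $e$ is not in $T'$. So $\beta_e$ misses one of $\{u\},B,D$. The ends of $a$ are linked to $u$ and $d_j$, so $S_e$ separates neither $u$ nor $d_j$ from $a$. Thus $\{u\},D\in\beta_e$ and $B\notin\beta_e$. This proves (1) and (2).

It follows that $S_e$ separates $a$ from $b$. Among the $K+1$ blocks immediately to the left of block $j$, there is a block $i$ such that $S_e$ misses both $d_i$ and the first column $a'$ of block $i$. Then $a'$ and $b$ are in the same component of $J-S_e$, so $S_e$ separates $a'$ from $a$. By Lemma~\ref{hex}, $S_e$ contains a crossing between them. The same holds to the right, which proves (3).\hfill$\diamond$

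\medskip\noindent\textbf{Case $k=5$.} Apply the Claim to one chosen block. The two crossings in (3) are disjoint and high, and they lie in the clean run. By Lemma~\ref{count}(ii), $\beta_t$ consists of $\{u\}$, $B$ and four ordinary parts. In particular, $v\notin S_t$.

Let $e'$ lead from $t$ to $v$. Since $v$ is linked to $u$ and $b$, both $\{u\}$ and $B$ are in $\beta_{e'}$. So $e'\neq e$, and $S_{e'}$ separates $a$ from $v$. By Lemma~\ref{ring}, the ordinary parts of $\beta_{e'}$ contain two disjoint crossings, and both are high. By Lemma~\ref{count}(ii), $|\beta_{e'}|\geq2+4>k$, which is a contradiction.

\medskip\noindent\textbf{Case $k=4$.} Apply the Claim to the three chosen blocks. This gives columns $a_1<a_2<a_3$ and nodes $t_1,t_2,t_3$. Let $T_0$ be the subtree formed by the nodes whose bags contain $\{u\}$ and $B$. By (1) and (2), each $a_i$ is disjoint from $S_t$ for every node $t$ of $T_0$, and $a_i$ lies on the same side as $t_i$ of every edge of $T_0$.

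Let $s$ be the median of $t_1,t_2,t_3$ in $T_0$. We find three crossings in $S_s$, all lying in ordinary parts:
\begin{itemize}
\item $X_0$, to the left of $a_1$ or to the right of $a_3$;
\item $X_1$, between $a_1$ and $a_2$;
\item $X_2$, between $a_2$ and $a_3$.
\end{itemize}

If $s=t_3$, then (3) provides $X_2$. Otherwise, the first edge of the $st_3$-path has $a_2$ and $a_3$ on different sides, and Lemma~\ref{hex} provides $X_2$. In both cases $X_2$ lies in the clean run.

If $s=t_1$, then (3) provides $X_0$ and $X_1$, both in the clean run. Otherwise, let $e$ be the first edge of the $st_1$-path. Then $S_e$ separates $a_1$ from both $a_2$ and $a_3$. Lemma~\ref{hex} provides $X_1$ in $S_e$. It lies in the clean run, so it meets two ordinary parts. Since $|\beta_e|\leq4$, the set $\beta_e$ consists of these two parts, $\{u\}$ and $B$. In particular $v\notin S_e$, so $S_e$ separates $a_1$ or $a_3$ from $v$. Now Lemma~\ref{ring} provides $X_0$.

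The columns $a_1,a_2,a_3$ are disjoint from $S_s$, so $X_0,X_1,X_2$ are pairwise disjoint. Two of them are both high or both low. By Lemma~\ref{count}(ii), $\beta_s$ contains four ordinary parts as well as $\{u\}$ and $B$. Thus $|\beta_s|\geq6>k+1$, which is a contradiction.
\end{proof}

It remains to force $\{u\}$ and $\{v\}$ to be parts. For this we glue together many copies of $J$, as in the lower bounds of \cite{DJMMUW,HJMW}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $J'$ be obtained from $K$ copies of $J$ by identifying the copies of $u$ and identifying the copies of $v$. Since $u$ and $v$ are linked, they lie on a common face of $J$, so $J'$ is planar. Let $G$ be obtained from $K$ copies of $J'$ by identifying the copies of $u$. Then $G$ is connected, planar and bipartite, with girth at least $g$. Every vertex of $G$ is within distance $R$ of $u$.

Let $\PP$ be a partition of $G$ that is thin with respect to a layering $f$. Each part has at most $2R+1<K$ vertices. So some copy of $J'$ meets the part containing $u$ only in $u$. If $f$ is a \textsc{bfs}-layering with root $\rho\neq u$, then we may also choose this copy to avoid $\rho$. Within it, some copy of $J$ meets the part containing $v$ only in $v$.

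Restrict $\PP$ and $f-f(u)$ to this copy of $J$. Now $\{u\}$ and $\{v\}$ are parts, and the quotient is a subgraph of $G/\PP$. By Proposition~\ref{core}, $\tw(G/\PP)\geq5$, which proves (a). If $f$ is a \textsc{bfs}-layering, then every path from $\rho$ to this copy contains $u$, so $f-f(u)$ is non-negative on it. Proposition~\ref{core} then gives $\tw(G/\PP)\geq6$, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Suppose that $\frac1p+\frac1q\leq\frac12$. The upper bound follows from Theorem~\ref{upper}. For the lower bound we adapt an example from \cite{HJMW}. Take a path with $3(q-2)$ edges, and add a vertex $x$ adjacent to four of its vertices, spaced $q-2$ apart. Glue $2q+1$ copies of this graph at $x$. The result is outerplanar with girth $q$, so it is a $(p,q)$-graph when drawn with no inner vertex. Every vertex is within distance $q$ of $x$, so each part of a thin partition has at most $2q+1$ vertices. Hence some copy of the path avoids the part containing $x$. The four neighbours of $x$ on this path lie in three layers, and so they meet at least two parts. Thus the quotient contains a cycle.

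Now suppose that $\frac1p+\frac1q>\frac12$. Then $p=2$, or $p=3$ and $q\leq5$, or $q=3$ and $p\leq5$. Take $G$ from Theorem~\ref{lower} with $g=q$. At each vertex of $G$, attach a copy of the $q$-cycle, the dodecahedron or the icosahedron, respectively. The result is a $(p,q)$-graph containing $G$, so it has row treewidth at least $5$. The upper bound is Theorem~\ref{six}.
\end{proof}

We finish with the remaining open problem: is the maximum row treewidth of planar graphs, or of bipartite planar graphs, $5$ or $6$? The \textsc{bfs} hypothesis in Theorem~\ref{lower}(b) is used only to exclude low crossings. For an arbitrary layering, the same two parts may contain both a high and a low crossing, and our argument then gives only $5$. By Theorem~\ref{lower}(b), any proof of an upper bound of $5$ must use layerings that are not \textsc{bfs}-layerings.

\end{document}
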